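\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\no}{\noindent}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ech}{\mathcal{H}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dprod}{\mathop{{\prod}^{\downarrow}}\limits}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Kontsevich's Formula and the CBH Formula]{Kontsevich's Formula and the Campbell-Baker-Hausdorff Formula via Random Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\no We give an elementary proof of Kathotia's theorem: on the dual of a Lie algebra, the graphs without loops in Kontsevich's formula add up to the Campbell-Baker-Hausdorff (CBH) quantization. We draw random rays in the upper half plane and let each crossing emit a new ray carrying a commutator. The ordered product of the rays is the same near the real axis as near infinity. Its mean is $e^Xe^Y$ in the first place and the exponential of Kontsevich's sum over trees in the second. The proof does not use the associativity of Kontsevich's product, compactified configuration spaces, or the evaluation of any weight.
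\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\no{\bf Overview.} The dual $\fg^*$ of a Lie algebra has two standard deformation quantizations. One is read off from the Hausdorff series $H(X,Y)=\log(e^Xe^Y)$. The other is Kontsevich's sum over graphs \cite{Ko}, whose coefficients are integrals of angle forms. Kathotia \cite{Ka} proved that deleting the graphs with loops from the second leaves exactly the first.

\medskip
\no Kathotia integrates one family of weights, finds the Bernoulli numbers, and reaches the other graphs through associativity and a reduction to nilpotent Lie algebras. Dito \cite{Di} and Felder and Willwacher \cite{FW} give short comparisons of the two products, which also take associativity as their input. That input is a substantial theorem. Kontsevich proves it by compactifying the configuration spaces, applying Stokes' theorem, and showing that the unwanted boundary strata contribute nothing. Shoikhet \cite{Sh}, Polyak \cite{Po}, and Cattaneo, Dherin and Felder \cite{CDF} treat the sum over trees separately, again by way of boundary strata.

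\medskip
\no The aim of this paper is to prove the theorem from the definition of the weights alone. Our guiding observation is that if $a_1,\dots,a_k$ cannot be repeated in a nonzero product, then multiplying the $1+a_i$ in a random order gives $\exp(a_1+\dots+a_k)$ on average. We apply it to both sides of one identity, which is read from a picture in the plane.

\medskip
\no Two of the ingredients are borrowed. Polyak \cite{Po} interprets the weights through degrees of maps to a torus, and the bound $4^n$ in Lemma \ref{count} is in Andler, Dvorsky and Sahi \cite{ADS}. Pictures in which crossing rays emit commutators are the scattering diagrams of Kontsevich and Soibelman \cite{KS}. We use them with square-zero variables, following Gross, Pandharipande and Siebert \cite[\S\S1.3--1.4]{GPS}; see also \cite{CLM} for their relation to sums over trees. What appears to be new is to use the level curves of Kontsevich's angle as the rays, to give every bracket an independent random angle, and to average.

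\medskip
\no{\bf Layout.} Section 1 defines the two quantizations. Section 2 shows that the trees sum to $H(X,Y)$, and is the heart of the paper. Section 3 states the theorem and does the remaining book-keeping.

\medskip
\no{\bf Note.} No result from the papers above is assumed. We use Sard's theorem, the change of variables formula for maps that need not be injective, and B\'ezout's theorem in the form that $k$ polynomials of degree at most $2$ have at most $2^k$ isolated common zeros in $\bc^k$.

\section{The Two Quantizations}

\subsection{The CBH-quantization}
Let $\fg$ be a finite-dimensional real Lie algebra with basis $X^1,\dots,X^d$. We regard elements of $\fg$ as linear functions on $\fg^*$, so that the Poisson tensor is $\alpha^{ij}=[X^i,X^j]=\sum_k c^{ij}_kX^k$.

The \emph{symbol} of a bi-differential operator $B$ on $\fg^*$ is $e^{-X-Y}B(e^X,e^Y)$, for $X,Y\in\fg$. It is obtained by replacing each $\partial_i$ acting on the first or second argument by the $i$th coordinate of $X$ or $Y$, and so it determines $B$. The \emph{CBH-quantization} is the formal series of bi-differential operators with symbol $\exp(C)$, where
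\begin{equation}\label{C}
C=\epsilon^{-1}H(\epsilon X,\epsilon Y)-X-Y=\frac{\epsilon}{2}[X,Y]+\cdots .
\end{equation}

\subsection{Kontsevich's Formula}
A graph $\Gamma\in G_n$ has \emph{aerial} vertices $1,\dots,n$ and \emph{ground} vertices $X,Y$. From each aerial vertex $k$ an ordered pair of edges $e_k^1,e_k^2$ leads to other vertices. (We allow the two to have the same target. Such graphs have weight zero.) A \emph{loop} is a directed cycle.

To form the operator $B_\Gamma(f,g)$, give each edge an index. Put $f$ at $X$, $g$ at $Y$, and $\alpha^{ij}$ at each aerial vertex, where $i,j$ are the indices of its two edges. Let an edge with index $i$ apply $\partial_i$ to its target. Then multiply over the vertices and sum over the indices.

Let $\ech$ be the open upper half plane. For $p\in\ech$ and $q\in\ech\cup\{0,1\}$ with $p\neq q$, Kontsevich's angle, measured in full turns, is
\[
\lambda(p,q)=\frac1{2\pi}\arg\frac{q-p}{q-\bar p}=\frac1{2\pi}\arg\bigl((p-q)(p-\bar q)\bigr)\in\br/\bz .
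\]
Place $X$ at $0$, $Y$ at $1$, and the aerial vertices at points of $\ech$. Let $U_\Gamma\subset\ech^n$ be the set of placements in which each edge has distinct ends. It differs from the usual configuration space by a null set. An edge $e$ from $p$ to $q$ has the angle $\lambda_e=\lambda(p,q)$. With the normalization of \cite{Ka}, the \emph{Kontsevich quantization} is
\begin{equation}\label{star}
f\star g=\sum_{n\ge0}\frac{(\epsilon/2)^n}{n!}\sum_{\Gamma\in G_n}w(\Gamma)B_\Gamma(f,g),
\qquad
w(\Gamma)=\int_{U_\Gamma}\bigwedge_{k=1}^n d\lambda_{e_k^1}\wedge d\lambda_{e_k^2}.
\end{equation}
The weight $w(\Gamma)$ does not depend on the numbering of the aerial vertices. It changes sign when the two edges at a vertex are exchanged.

\subsection{Angular Measure}\label{angular}
Write $q=a+ib$. The map $p\mapsto(p-q)(p-\bar q)=(p-a)^2+b^2$ takes $\ech$ conformally onto $\bc\smallsetminus[b^2,\infty)$. So for $0<\theta<1$ the level set $\{p:\lambda(p,q)=\theta\}$ is the curve
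\[
p(t)=a+\sqrt{te^{2\pi i\theta}-b^2}\qquad(t>0),
\]
with the square root taken in $\ech$. We call it the \emph{ray with source $q$ and angle $\theta$}. It does not contain its source. The formula shows the following.
\begin{itemize}
\item[(R1)] A ray is a smooth arc of a conic, running from $q$ to infinity. The gradient of $\lambda(\cdot,q)$ is nonzero along it and points to its left.
\item[(R2)] If $q$ is real, the ray is the half line from $q$ in the direction $\pi\theta$. If $q\in\ech$, the ray keeps a positive distance from $\br$.
\item[(R3)] As $t\to\infty$ we have $\arg p(t)\to\pi\theta$, and $|p(t)|$ is eventually increasing, since $p'/p\sim1/(2t)$.
\end{itemize}

Let $\Phi_\Gamma:U_\Gamma\to(\br/\bz)^{2n}$ list the angles of the edges in order.

\begin{lemma}\label{count}
Almost every fibre of $\Phi_\Gamma$ has at most $4^n$ points, and the Jacobian is nonzero at each of them. The integral $w(\Gamma)$ converges absolutely. It is the mean number of points in a fibre, each counted with the sign of the Jacobian.
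\end{lemma}

\begin{proof}
By Sard's theorem almost every $(\theta_e)$ is a regular value. A point of its fibre is a common zero of the $2n$ real quadratic polynomials
\[
\operatorname{Im}\bigl(e^{-2\pi i\theta_e}(p-q)(p-\bar q)\bigr)=|p-q|\,|p-\bar q|\,\sin 2\pi(\lambda_e-\theta_e)
\]
in $2n$ real variables, one polynomial for each edge $e$ from $p$ to $q$. This zero is nondegenerate, hence isolated in $\bc^{2n}$, so B\'ezout's theorem gives the bound. The integrand in \eqref{star} is the pullback of the unit volume form of the torus, and the other assertions follow by change of variables.
\end{proof}

For example, rays from $0$ and $1$ with angles $\theta$ and $\psi$ meet exactly when $\theta<\psi$. They then meet once, with positive sign. So the graph with one aerial vertex and edges to $X$ and $Y$ has weight $\frac12$.

\section{Summing the Weights}

\subsection{Basic Set-up}
A \emph{bracketing} is a letter or a formal expression $[R,S]$, where $R$ and $S$ are bracketings. Write $|T|$ for the number of brackets in $T$, and $\bar T$ for its value when brackets are read as commutators.

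A bracketing $T$ of the letters $X,Y$ has a graph $\Gamma_T$. There is one aerial vertex for each bracket, and its first and second edges lead to the first and second entries of that bracket. Put $w(T)=w(\Gamma_T)$, with $w(X)=w(Y)=1$, and define the Lie series
\begin{equation}\label{Z}
Z(X,Y)=\sum_T 2^{-|T|}\,w(T)\,\bar T=X+Y+\tfrac12[X,Y]+\cdots .
\end{equation}

\begin{prop}\label{main}
As formal series in non-commuting variables, $e^Xe^Y=e^{Z(X,Y)}$. That is, $Z=H$.
\end{prop}

The proof takes up the rest of this section. Fix $N$. Let $\cW$ be the free associative algebra on letters $x_1,\dots,x_N,y_1,\dots,y_N$, modulo all words in which a letter is repeated. Put $x=\sum x_i$ and $y=\sum y_j$. The substitution $X\mapsto x$, $Y\mapsto y$ preserves degree and is injective in degrees at most $N$, because a word can be recovered from its image by erasing indices. So it is enough to prove $e^xe^y=e^{Z(x,y)}$ in $\cW$ for every $N$.

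For a bracketing $T$ of the new letters, define $\Gamma_T$ and $w(T)$ by reading $x_i$ as $X$ and $y_j$ as $Y$. Order the letters. Let $\cT$ be the finite set of bracketings with no repeated letter in which the smallest letter of each bracket lies in its first entry. Exchanging the entries of a bracket changes the signs of both $w(T)$ and $\bar T$. Each $T\in\cT$ therefore accounts for $2^{|T|}$ equal terms of $Z(x,y)$, and
\begin{equation}\label{Zxy}
Z(x,y)=\sum_{T\in\cT}w(T)\,\bar T .
\end{equation}
Call two bracketings \emph{related} if they share a letter. If $R$ and $S$ are related, a product having both $\bar R$ and $\bar S$ as factors is zero. If $R,S\in\cT$ are unrelated, exactly one of $[R,S]$ and $[S,R]$ lies in $\cT$.

\subsection{Random Rays}
Choose independent angles $\theta_T$, $T\in\cT$, uniformly distributed in $(0,1)$. We draw a collection of rays. Each ray $r$ has a \emph{type} $T\in\cT$, the angle $\theta_T$, and a \emph{charge} $c_r=\pm\bar T$. Rays are called related if their types are.
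\begin{enumerate}
\item For each letter there is one ray, with that letter as type and as charge. Its source is $0$ for $x_i$ and $1$ for $y_j$.
\item Whenever two unrelated rays cross at a point $p$, they give birth to a ray with source $p$. Name them $r,s$ so that their tangent vectors at $p$, in this order, form a positive basis. The new ray has charge $[c_r,c_s]$, and its type is the element of $\cT$ obtained by bracketing their types.
\end{enumerate}
Let $m_T$ be the number of rays of type $T$, counted with the signs of their charges. The sources of these rays, and hence also $m_T$, depend only on the angles of the \emph{proper} sub-bracketings of $T$.

\begin{lemma}\label{generic}
Almost surely there are finitely many rays, unrelated rays meet only transversally, and no ray passes through the source of a ray unrelated to it. Moreover $\E\,m_T=w(T)$.
\end{lemma}

\begin{proof}
For a letter, $m_T=w(T)=1$. Otherwise, each edge of $\Gamma_T$ leads to one proper sub-bracketing $S$ of $T$. A ray of type $T$, together with its ancestors, is the same thing as a placement of $\Gamma_T$ in which that edge has angle $\theta_S$ for every $S$. In other words, it is a point of the fibre of $\Phi_{\Gamma_T}$ over the uniformly distributed point $(\theta_S)$ of the torus.

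The two angles at a vertex depend only on its own position and on the positions of its two targets, so the Jacobian matrix is block triangular. By (R1), the determinant of the $2\times2$ block at a vertex is a positive multiple of the determinant of the tangent vectors of the two rays that meet there. Thus the Jacobian is nonzero exactly when all these crossings are transversal, and its sign is then the sign of the charge. Lemma \ref{count} now gives finiteness, transversality, and $\E\,m_T=w(T)$.

Finally, let $R$ and $S$ be unrelated. The finitely many sources $q$ of type $R$ and $q'$ of type $S$ do not depend on $\theta_R$. A ray of type $R$ can pass through some $q'$ only if $\theta_R$ takes one of the finitely many values $\lambda(q',q)$. This has probability zero.
\end{proof}

\subsection{Reading the Picture Twice}
The angles are almost surely distinct. We write $\prod^{\downarrow}$ for a product whose factors are arranged in order of decreasing angle.

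\begin{lemma}\label{twice}
Almost surely,
\begin{equation}\label{key}
\dprod_{i}(1+x_i)\;\dprod_{j}(1+y_j)=\dprod_{T\in\cT}\bigl(1+m_T\bar T\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By (R1) and Lemma \ref{generic}, the rays form a finite planar graph, with the sources among its vertices. Take a path in $\ech$ that avoids the vertices and is transversal to the rays. As we travel along it, write down $1+c_r$ whenever we cross a ray $r$ from its left to its right, and $1-c_r=(1+c_r)^{-1}$ whenever we cross it the other way. Call the result the product along the path. (Rays that share an arc are related, so their factors commute.)

We claim that the product along a small clockwise circle about any vertex $p\in\ech$ is $1$. Lemma \ref{generic} has two consequences at $p$.
\begin{itemize}
\item A ray born at $p$ is related to every ray passing through $p$. It is then related to every other ray born at $p$ as well, because the parents of that ray pass through $p$.
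\item No three rays through $p$ are pairwise unrelated. Otherwise two of them would give birth at $p$ to a ray unrelated to the third.
\end{itemize}
Expand the product. Only monomials in the charges of pairwise unrelated rays survive, so there are only linear terms and terms that come from two unrelated rays through $p$. A ray through $p$ is crossed once in each direction, and its linear terms cancel. A ray born at $p$ contributes its charge. Two unrelated rays $r,s$ through $p$, named as in rule (2), are met in the cyclic order
\[
(1+c_s)(1+c_r)(1-c_s)(1-c_r)=1-[c_r,c_s],
\]
and the value is the same for every starting point on the circle. The term $-[c_r,c_s]$ cancels the charge of the ray that $r$ and $s$ give birth to at $p$. This proves the claim.

A deformation of a path that avoids the vertices only inserts or deletes pairs of inverse factors. By the claim, moving the path across a vertex also leaves the product unchanged. Since $\ech$ is simply connected, the product depends only on the endpoints.

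Now take $M$ large and then $\delta>0$ small. Join the two points with $|p|=M$ and $\operatorname{Im}p=\delta$, from left to right, by two paths. By (R2), the horizontal segment crosses only the rays of the letters: first those from $0$ in order of decreasing angle, and then those from $1$ in order of decreasing angle. This gives the left side of \eqref{key}. By (R3), the upper arc of the circle $|p|=M$ crosses every ray once, from its left to its right, in order of decreasing angle. The rays of type $T$ are crossed consecutively and contribute $\prod(1\pm\bar T)=1+m_T\bar T$. This gives the right side.
\end{proof}

\subsection{Averaging}
For any subset $\mathcal S\subset\cT$ we have
\[
\dprod_{T\in\mathcal S}\bigl(1+m_T\bar T\bigr)=\sum_{k\ge0}\ \sum_{T_1,\dots,T_k\in\mathcal S}\mathbf 1_{\{\theta_{T_1}>\dots>\theta_{T_k}\}}\;m_{T_1}\cdots m_{T_k}\;\bar T_1\cdots\bar T_k .
\]
The product $\bar T_1\cdots\bar T_k$ vanishes unless the $T_l$ are pairwise unrelated. In that case $m_{T_1},\dots,m_{T_k},\theta_{T_1},\dots,\theta_{T_k}$ are functions of disjoint sets of angles, and so are independent. The indicator has mean $1/k!$, and $m_{T_l}$ has mean $w(T_l)$. Hence
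\begin{equation}\label{avg}
\E\dprod_{T\in\mathcal S}\bigl(1+m_T\bar T\bigr)=\exp\Bigl(\sum_{T\in\mathcal S}w(T)\,\bar T\Bigr).
\end{equation}

\begin{proof}[Proof of Proposition \ref{main}]
Take means in \eqref{key}. The two factors on the left are independent. By \eqref{avg}, with $\mathcal S=\{x_i\}$ and $\mathcal S=\{y_j\}$, their means are $e^x$ and $e^y$. By \eqref{avg} with $\mathcal S=\cT$, and by \eqref{Zxy}, the mean of the right side is $e^{Z(x,y)}$.
\end{proof}

\section{Summing Up}

Call a graph \emph{prime} if its aerial vertices, with the edges between them, form a nonempty connected graph. Let $b_\Gamma$ be the symbol of $B_\Gamma$. Split the sum
\[
\sum_{n\ge1}\frac{(\epsilon/2)^n}{n!}\sum_{\Gamma\in G_n\text{ prime}}w(\Gamma)\,b_\Gamma=K+L ,
\]
where $K$ collects the graphs without loops and $L$ those with loops.

\begin{thm}[Kathotia]\label{kathotia}
For every finite-dimensional real Lie algebra $\fg$, the graphs without loops in \eqref{star} sum to the CBH-quantization of $\fg^*$, with symbol $\exp(C)$. The full Kontsevich quantization has symbol $\exp(C+L)$. If $\fg$ is nilpotent, the two quantizations are equal.
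\end{thm}

It remains to show that the two symbols are $\exp(K)$ and $\exp(K+L)$, that $K=C$, and that $L=0$ in the nilpotent case. Apart from the appeal to Proposition \ref{main}, these steps are standard; compare \cite{Ka} and \cite[\S4]{AST}.

\subsection{Prime Graphs}
A graph in $G_n$ is the same thing as a partition of $\{1,\dots,n\}$ with a prime graph on each block. Its symbol is the product of the symbols of these prime graphs. By Fubini's theorem and Lemma \ref{count}, its weight is the product of their weights. The exponential formula for set partitions therefore shows that \eqref{star} has symbol $\exp(K+L)$. A graph has no loop exactly when none of its prime factors has one, so the graphs without loops give $\exp(K)$.

\subsection{Graphs without Loops}
Since $\alpha^{ij}$ is linear, $b_\Gamma=0$ if some aerial vertex receives two edges. Suppose that $\Gamma$ is prime, has no loop, and has no such vertex. From any aerial vertex we can follow incoming edges backwards, in only one way, until we reach a vertex that receives no edge. Adjacent aerial vertices lead to the same such root, so by connectedness there is only one root. Thus $\Gamma=\Gamma_T$ for a unique bracketing $T$ of $X$ and $Y$.

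For $A,B\in\fg$ with coordinates $A_i,B_j$ we have $\sum\alpha^{ij}A_iB_j=[A,B]$, and applying $\partial_k$ to this linear function gives its $k$th coordinate. By induction on $|T|$, the symbol of $\Gamma_T$ is $\bar T$. Each $T$ arises from exactly $|T|!$ numbered graphs, because the root and the ordering of the edges distinguish all the aerial vertices. By \eqref{Z}, Proposition \ref{main} and \eqref{C},
\[
K=\sum_{|T|\ge1}(\epsilon/2)^{|T|}\,w(T)\,\bar T=\epsilon^{-1}Z(\epsilon X,\epsilon Y)-X-Y=C .
\]

\subsection{Loop Graph Contributions}
Suppose that $\Gamma$ has a loop of length $k$ and that no aerial vertex receives two edges. Let $j_1,\dots,j_k$ be the indices of the edges of the loop, and let $i_l$ be the index of the other edge leaving its $l$th vertex. That vertex contributes $\pm c^{i_lj_l}_{j_{l-1}}$, where $j_0=j_k$. Summing over the $j_l$ produces the factor
\[
\pm\tr\bigl(\ad X^{i_1}\cdots\ad X^{i_k}\bigr).
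\]
If $\fg$ is nilpotent, the operator inside the trace maps each term of the lower central series into the next, so the trace is zero. Hence $L=0$. This completes the proof of Theorem \ref{kathotia}.\qed

\subsection{Epilogue}
We close with two remarks and a question.
\begin{enumerate}
\item Section 2 never assumes that $\log(e^Xe^Y)$ is a Lie series, so it proves the CBH theorem along the way.
\item There is a reason to average before evaluating anything. Felder and Willwacher \cite{FW} found a single tree whose weight is $\zeta(3)^2/\pi^6$ up to rationals, although the sum \eqref{Z} has rational coefficients.
\item The loop contribution is known to be expressible through the Duflo function \cite{AST,FW}. Can that expression also be obtained by averaging an identity among rays?
\end{enumerate}

\end{document}
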